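\documentclass{amsart}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm}
\usepackage{hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remarks}
\newtheorem{pg}[thm]{}
\numberwithin{equation}{thm}

\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\D}{\mathsf D}
\newcommand{\Rhat}{\widehat R}
\newcommand{\Shat}{\widehat S}
\newcommand{\Nhat}{\widehat N}
\newcommand{\Cech}{\check C}
\newcommand{\Lt}{\otimes^{\mathbf L}}
\newcommand{\tr}{^{\mathsf t}}
\newcommand{\bx}{\boldsymbol x}
\newcommand{\by}{\boldsymbol y}
\newcommand{\HH}{\operatorname{H}}
\newcommand{\CC}{\operatorname{C}}
\newcommand{\Gfd}{\operatorname{Gfd}}
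\newcommand{\Gdim}{\operatorname{G-dim}}
\newcommand{\fd}{\operatorname{fd}}
\newcommand{\depth}{\operatorname{depth}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Max}{\operatorname{Max}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Img}{\operatorname{Im}}
\newcommand{\Coker}{\operatorname{Coker}}
\newcommand{\rank}{\operatorname{rank}}

\begin{document}

\title[A test module for Gorenstein flat dimension]
{A test module for Gorenstein flat dimension\\ over local homomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
To a local ring $R$ we attach a countable direct sum $T$ of artinian
modules. If $R$ has Gorenstein formal fibers, then the Gorenstein flat
dimension of every module $N$ that is finite over a local homomorphism
equals $\sup\{\,i\mid \Tor^R_i(T,N)\ne0\,\}$, whether or not it is
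finite. Over an arbitrary local ring this supremum is the Gorenstein flat
dimension of the completion of $N$. In general $T$ cannot be replaced by
an artinian module, and the hypothesis on $R$ cannot be omitted. The last
assertion rests on a negative answer to the transitivity question of
Avramov and Foxby.
\end{abstract}

\maketitle

\section*{Introduction}

Let $(R,\m,k)$ be a commutative noetherian local ring. An $R$--module $N$
is \emph{finite over a local homomorphism} if its $R$--action comes from a
local homomorphism $R\to S$, with $S$ noetherian and $N$ finitely
generated over $S$. For such modules Andr\'e \cite{And} proved that
$\fd_RN=\sup\{\,i\mid\Tor_i^R(k,N)\ne0\,\}$. Christensen and Iyengar
\cite[thm.~(4.1)]{CI} found a counterpart for the Gorenstein flat
dimension. With $E$ the injective hull of $k$, it reads
\[
\Gfd_RN=\sup\{\,i\mid\Tor_i^R(E,N)\ne0\,\}
\qquad\text{provided that }\Gfd_RN<\infty .
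\]
They stress that the proviso separates their result from Andr\'e's. An
example of Jorgensen and \c Sega \cite{JS} shows that it cannot be dropped
as long as one tests with $E$.

In this paper the proviso is removed by enlarging the test module. Let
$Z^n(R)$ be the $\m$-torsion submodule of the $n$th cosyzygy in the
minimal injective resolution of $R$, and set
\[
T=E\oplus\bigoplus_{n>\dim R}Z^n(R).
\]
Theorem~\ref{thm:main} shows that if $R$ has Gorenstein formal fibers, for
instance if it is excellent, then
\[
\Gfd_RN=\sup\{\,i\mid\Tor_i^R(T,N)\ne0\,\}
\]
for \emph{every} $N$ that is finite over a local homomorphism. Over an
arbitrary local ring the right-hand side equals
$\Gfd_{\Rhat}(\Shat\otimes_SN)$. When it is finite, it can be computed
with $E$ alone and equals $\depth R-\depth_RN$. The theorem covers derived
complete complexes as well, and it contains that of \cite{CI}. Its proof
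uses a formula, Theorem~\ref{thm:global}, that is valid for all modules
over all commutative noetherian rings.

Neither the size of $T$ nor the presence of a condition on $R$ is an
artifact of the proof. Proposition~\ref{prp:artinian} gives a ring over
which no artinian module detects finiteness of $\Gfd_RN$, and
Theorem~\ref{thm:fibers} gives a one-dimensional Cohen--Macaulay ring over
which no $\m$-torsion module does. For the latter we construct, in
Theorem~\ref{thm:trans}, a finite flat homomorphism $A\to B$ of artinian
local rings and a finitely generated $B$--module $G$ with
\[
\Gdim_BG=0\qquad\text{and}\qquad\Gdim_AG=\infty .
\]
This answers in the negative the transitivity question raised by Avramov
and Foxby \cite{AF97}; see also \cite[sec.~1]{CFH11}. We know of no
earlier answer to it.

Other criteria for finiteness of Gorenstein dimensions are available.
Christensen, Frankild, and Holm \cite{CFH06} characterize finite
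Gorenstein flat dimension by membership in the Auslander category of a
dualizing complex, and Esmkhani and Tousi \cite{ET} extend this to all
local rings by way of $\Rhat\otimes_R-$; the monograph \cite{CFH24} gives
a full account. These criteria ask for a natural map to be invertible. For
modules that are finitely generated over $R$ itself, Celikbas,
Christensen, Liang, and Piepmeyer \cite{CCLP} detect finite G--dimension
by vanishing of stable homology. The formula above involves only ordinary
Tor against one module, applies over homomorphisms, and gives the value of
the dimension along with its finiteness.

\section{Basic notions}

Rings are commutative and, with one stated exception, noetherian; `finite'
for modules means finitely generated. Complexes are graded homologically,
and we write $X^n=X_{-n}$. A complex $X$ is \emph{bounded on the left} if
$X_i=0$ for $i\gg0$, and \emph{bounded on the right} if $X_i=0$ for
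$i\ll0$. Set
\[
\sup X=\sup\{\,i\mid\HH_i(X)\ne0\,\}\qquad\text{and}\qquad
\CC_n(X)=\Coker(X_{n+1}\to X_n).
\]
The derived category is $\D(R)$, its isomorphisms are marked $\simeq$, and
$\D_+(R)$ consists of the complexes with $\HH_i(X)=0$ for $i\ll0$. A
dimension is called finite if it is less than $\infty$.

\begin{pg}\label{pg:tensor}\textbf{Tensor products.}
Let $W$ and $V$ be complexes such that $W_i\otimes_RV$ is acyclic for
every $i$. If $W$ is bounded, then $W\otimes_RV$ is acyclic, by induction
on the length of $W$. The same holds if $W$ and $V$ are both bounded on
the left, since each homology module of $W\otimes_RV$ then involves only
finitely many $W_i$.
\end{pg}

\begin{pg}\label{pg:gfd}\textbf{Gorenstein flat dimension.}
An acyclic complex $F$ of flat modules is \emph{F--totally acyclic} if
$W\otimes_RF$ is acyclic for every injective module $W$. The modules
$\CC_0(F)$ arising from such complexes are called \emph{Gorenstein flat}.
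For $X$ in $\D_+(R)$, the number $\Gfd_RX$ is the infimum of the integers
$g$ such that $X$ is isomorphic in $\D(R)$ to a bounded complex of
Gorenstein flat modules that is zero in degrees above $g$. If $\HH(X)$ is
finite, then $\Gfd_RX=\Gdim_RX$; see \cite[thm.~(5.1.11)]{Chr}. In
particular, a finite module is Gorenstein flat exactly when it is totally
reflexive.

When $\Gfd_RX$ is finite, the following formulas hold; $E(R/\p)$ denotes
the injective hull of $R/\p$.
\begin{enumerate}
\item[(a)] $\Gfd_RX=\sup\{\,\sup(E(R/\p)\Lt_RX)\mid\p\in\Spec R\,\}$;
see \cite[(3.5), (3.6)]{CFH06}.
\item[(b)] $\Gfd_RX=\sup\{\,\sup(U\Lt_RX)\mid U\text{ a module with }
\fd_RU<\infty\,\}$; see \cite[thm.~8.8]{ISW}.
\item[(c)] If $R$ is local, then $\sup(E\Lt_RX)=\depth R-\depth_RX$;
see \cite[thm.~8.7]{ISW}.
\end{enumerate}
\end{pg}

\begin{pg}\label{pg:lc}\textbf{Local cohomology.}
For a sequence $\bx=x_1,\dots,x_n$ in $R$, let $K(\bx)$ be the Koszul
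complex and $\Cech(\bx)$ the \v Cech complex. The latter consists of flat
modules and is concentrated in degrees $0,\dots,-n$. By Foxby and Iyengar
\cite[thm.~2.1]{FI}, every complex $Y$ satisfies
\begin{equation}\label{eq:koszul}
\sup(\Cech(\bx)\otimes_RY)=\sup(K(\bx)\otimes_RY)-n .
\end{equation}
When $R$ is local and $(\bx)$ is $\m$-primary, this number is $-\depth_RY$.

For a prime ideal $\p$ with generators $\bx$, set
$\Cech(\p)=\Cech(\bx)_\p$. The complex $\Cech(\p)\otimes_RY$ represents
the local cohomology of $Y_\p$ at the maximal ideal of $R_\p$. If $Y$
consists of injective modules and is bounded on the left, then the natural
map
\begin{equation}\label{eq:htpy}
\Gamma_\p(Y_\p)\longrightarrow\Cech(\p)\otimes_RY
\end{equation}
is a quasi-isomorphism between complexes of that same kind, and so it is a
homotopy equivalence.
\end{pg}

\begin{pg}\label{pg:T}\textbf{The test module.}
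Let $(R,\m,k)$ be local, let $I$ be the minimal injective resolution of
$R$, and set $J=\Gamma_\m(I)$. Each $J^n$ is a finite direct sum of copies
of $E$, and $J$ is the minimal injective resolution of $\Cech(\m)$. Define
\[
Z^n(R)=\Ker(J^n\to J^{n+1})\qquad\text{and}\qquad
T_R=E\oplus\bigoplus_{n>\dim R}Z^n(R).
\]
The modules $Z^n(R)$ are artinian. If $R$ is Gorenstein, then $T_R=E$.

Every $\m$-torsion module $W$ is an $\Rhat$--module with
$\Rhat\otimes_RW\cong W$, and $E$ is also the injective hull of $k$ over
$\Rhat$. Thus $J$ is the minimal injective resolution over $\Rhat$ of
$\Rhat\otimes_R\Cech(\m)$, and it follows that $T_R\cong T_{\Rhat}$.

For a prime ideal $\p$ in any ring $R$, write $J(\p)$, $Z^n(\p)$, and
$T(\p)$ for the objects just defined over $R_\p$. The complex $J(\p)$ is
the directed union of its subcomplexes
\[
J(\p)^{\subset n}\;=\;0\to J(\p)^0\to\cdots\to J(\p)^{n-1}\to Z^n(\p)\to0 .
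\]
As local cohomology vanishes above the dimension, one has
\begin{equation}\label{eq:trunc}
J(\p)^{\subset n}\simeq\Cech(\p)\qquad\text{for }n>\dim R_\p .
\end{equation}
\end{pg}

\begin{pg}\label{pg:hat}\textbf{Completions.}
Let $R$ be local. We consider two kinds of complexes $N$ in $\D_+(R)$, and
attach to each an $\Rhat$--complex $\Nhat$ of the same kind.

\emph{Finite over a local homomorphism.} There is a local homomorphism
$R\to S$ such that $N$ is an $S$--complex and $\HH(N)$ is finite over $S$.
Set $\Nhat=\Shat\otimes_SN$.

\emph{Derived complete.} For a free resolution $P$ of $N$, bounded on the
right, the map from $P$ to its degreewise $\m$-adic completion is a
quasi-isomorphism. Let $\Nhat$ be that completion. The derived complete
complexes form a triangulated subcategory; a complex belongs to it if and
only if its homology modules do; and a derived complete module $H$ with
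$H=\m H$ is zero. See \cite[tags 091N, 0BKH]{Stacks}.

In either case $N$ has the following properties.
\begin{enumerate}
\item[(a)] $\sup(W\Lt_RN)=\sup(W\Lt_R\Nhat)$ for every $R$--complex $W$.
\item[(b)] If $L$ is an $R$--complex with $\HH(L)$ finite and $y\in\m$,
then
\[
\sup(L\Lt_RN)\le\sup(K(y)\otimes_RL\Lt_RN).
\]
\end{enumerate}
Indeed, (a) holds in the first case because $\Shat$ is faithfully flat
over $S$, and in the second because $N\simeq\Nhat$ in $\D(R)$. For (b),
resolve $L$ by finite free modules. The module $H=\HH_i(L\Lt_RN)$ is
computed by a bounded part of the resolution, so it is finite over $S$ in
the first case and derived complete in the second. Hence $H\ne0$ implies
$H/yH\ne0$, and $H/yH$ embeds in $\HH_i(K(y)\otimes_RL\Lt_RN)$.
\end{pg}

\section{Localization}

Flat dimension can be tested with the residue fields at all prime ideals;
see \cite{AF91}. In this section we show that the modules $T(\p)$ do the
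same for Gorenstein flat dimension.

\begin{thm}\label{thm:global}
For every ring $R$ and every $X$ in $\D_+(R)$ one has
\[
\Gfd_RX=\sup\{\,\sup(T(\p)\Lt_RX)\mid\p\in\Spec R\,\}.
\]
\end{thm}

The proof follows Proposition~\ref{prp:test}. We begin with three lemmas.

\begin{lem}\label{lem:tac}
Let $F$ be an acyclic complex of flat $R$--modules.
\begin{enumerate}
\item[(a)] If $W$ is a module of finite flat dimension, then $W\otimes_RF$
is acyclic.
\item[(b)] If $F$ is F--totally acyclic, then $W\otimes_RF$ is acyclic
when $W$ is a module of finite injective dimension, and when $W=T(\p)$ for
some $\p$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\mathcal W$ be the class of bounded complexes $W$ such that
$W\otimes_RF$ is acyclic. Since $F$ consists of flat modules,
$\mathcal W$ has the two-out-of-three property for short exact sequences.
By \ref{pg:tensor} it contains the bounded acyclic complexes, so among
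bounded complexes it is closed under isomorphisms in $\D(R)$. It also
contains the bounded complexes of flat modules, which proves (a).

If $F$ is F--totally acyclic, then $\mathcal W$ contains the bounded
complexes of injective modules, and hence the modules of finite injective
dimension. For $n>\dim R_\p$ it contains $J(\p)^{\subset n}$, by
\eqref{eq:trunc}. The quotient of this complex by its subcomplex
$\Sigma^{-n}Z^n(\p)$ consists of injective modules, so $Z^n(\p)$ is in
$\mathcal W$. Tensor products commute with sums, so $T(\p)$ is in
$\mathcal W$ too.
\end{proof}

The next lemma is well known; cf.~\cite{FI}.

\begin{lem}\label{lem:sup}
Every $R$--complex $Y$ satisfies
$\sup Y\le\sup\{\,\sup(\Cech(\p)\otimes_RY)\mid\p\in\Spec R\,\}$.
\end{lem}

\begin{proof}
Let $s$ be an integer with $s<\sup Y$, and choose $\p$ minimal in the
support of $\bigoplus_{i>s}\HH_i(Y)$. The soft truncations of $Y_\p$ give
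an exact triangle $Y'\to Y_\p\to Y''\to\Sigma Y'$, where $\HH(Y')$ is
non-zero, $\p$-torsion, and concentrated in degrees above $s$, and where
$\sup Y''\le s$. Therefore $\Cech(\p)\otimes_RY'\simeq Y'$ and
$\sup(\Cech(\p)\otimes_RY'')\le s$. It follows that
$\sup(\Cech(\p)\otimes_RY)>s$.
\end{proof}

The following criterion belongs to Enochs and Jenda's theory of balanced
functors \cite[chs.~8 and 10]{EJ}. We supply a proof of the form needed
here.

\begin{lem}\label{lem:criterion}
Let $R\to I$ be the minimal injective resolution and $M$ an $R$--module.
Assume that $\Tor_{>0}^R(W,M)=0$ for all injective modules $W$, and that
$M\to I\otimes_RM$ is a quasi-isomorphism. Then $M$ is Gorenstein flat.
\end{lem}

\begin{proof}
Over a noetherian ring each module admits a map to a flat module through
which all its maps to flat modules factor; see \cite[prop.~6.5.1]{EJ}.
Applying this to $M$ and to the successive cokernels, one gets a complex
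\[
U\;=\;0\to M\to F^0\to F^1\to\cdots
\]
with each $F^n$ flat, such that $\Hom_R(U,F')$ is acyclic for every flat
module $F'$. If $W$ is injective, then $\Hom_\ZZ(W,\QQ/\ZZ)$ is flat, and
\[
\Hom_\ZZ(W\otimes_RU,\QQ/\ZZ)\cong\Hom_R(U,\Hom_\ZZ(W,\QQ/\ZZ)).
\]
Thus $W\otimes_RU$ is acyclic, and by \ref{pg:tensor} so is $I\otimes_RU$.
With $F=(F^0\to F^1\to\cdots)$, this says that
$I\otimes_RM\to I\otimes_RF$ is a quasi-isomorphism. The map
$F\to I\otimes_RF$ is a quasi-isomorphism as well, by \ref{pg:tensor}
applied to $F$ and the cone of $R\to I$. The hypothesis now shows that
$M\to F$ is a quasi-isomorphism; that is, $U$ is acyclic.

Splice $F$ with a free resolution of $M$ to get an acyclic complex of flat
modules. It stays acyclic upon tensoring with an injective module $W$,
because $W\otimes_RU$ is acyclic and $\Tor_{>0}^R(W,M)=0$.
\end{proof}

\begin{prp}\label{prp:test}
Let $X$ be in $\D_+(R)$ and $g$ be an integer. Assume that for each prime
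ideal $\p$ one has $\sup(E(R/\p)\Lt_RX)\le g$, and that the set
\[
\mathcal N(\p)=\{\,n>\dim R_\p\mid\sup(Z^n(\p)\Lt_RX)\le g\,\}
\]
is infinite. Then $\Gfd_RX\le g$.
\end{prp}

\begin{proof}
$1^\circ$ For $n$ in $\mathcal N(\p)$ the bounded complex
$J(\p)^{\subset n}$ is concentrated in non-positive homological degrees,
and each of its modules $W$ satisfies $\sup(W\Lt_RX)\le g$. By
\eqref{eq:trunc} one gets $\sup(\Cech(\p)\otimes_RX)\le g$. This holds for
all $\p$, so Lemma~\ref{lem:sup} yields $\sup X\le g$.

Let $P$ be a free resolution of $X$, bounded on the right, and set
$M=\CC_g(P)$. Then $X$ is isomorphic in $\D(R)$ to
$0\to M\to P_{g-1}\to\cdots$, so it suffices to prove that $M$ is
Gorenstein flat. The complex $P'=\Sigma^{-g}P_{\geqslant g}$ is a free
resolution of $M$, and for every module $W$ one has
\[
\Tor_i^R(W,M)\cong\HH_{g+i}(W\Lt_RX)\qquad\text{for }i>0 .
\]
These modules vanish for $W=Z^n(\p)$ with $n\in\mathcal N(\p)$. They also
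vanish for every injective $W$, as it is a direct sum of modules
$E(R/\p)$.

$2^\circ$ By Lemma~\ref{lem:criterion} it remains to show that
$M\to I\otimes_RM$ is a quasi-isomorphism. The maps $P'\to M$ and
$P'\to I\otimes_RP'$ are quasi-isomorphisms. Hence it is enough to prove
that $I\otimes_RV$ is acyclic, where $V$ is the cone of $P'\to M$.

Fix $\p$. By \eqref{eq:htpy} the complex
$\Cech(\p)\otimes_RI\otimes_RV$ is homotopy equivalent to
$J(\p)\otimes_RV$. Since $\mathcal N(\p)$ is infinite, the latter is the
filtered colimit of the complexes $J(\p)^{\subset n}\otimes_RV$ with
$n\in\mathcal N(\p)$. For each module $W$ in $J(\p)^{\subset n}$ one has
$\Tor_{>0}^R(W,M)=0$, which means that $W\otimes_RV$ is acyclic. By
\ref{pg:tensor} each $J(\p)^{\subset n}\otimes_RV$ is acyclic, and hence
so is their colimit. Lemma~\ref{lem:sup} now shows that $I\otimes_RV$ is
acyclic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:global}]
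Proposition~\ref{prp:test} gives the inequality `$\le$'. For the other
one, let $X\simeq G$, where $G$ is a bounded complex of Gorenstein flat
modules that is zero in degrees above $g$. Lemma~\ref{lem:tac}(b) yields
$\Tor_{>0}^R(T(\p),G_i)=0$ for all $i$. Therefore $T(\p)\Lt_RX$ is
represented by $T(\p)\otimes_RG$, and its supremum is at most $g$.
\end{proof}

For noetherian $S$ and finite $\Gfd_RX$, the next result is
\cite[thm.~(2.1)]{CI}. For $R=S$ it follows from the stalkwise description
of Gorenstein flat modules by Christensen, Estrada, and Thompson
\cite[thm.~1.6]{CET}.

\begin{cor}\label{cor:loc}
Let $S$ be a commutative $R$--algebra, not necessarily noetherian. For
every $X$ in $\D_+(S)$ one has
\[
\Gfd_RX=\sup\{\,\Gfd_{R_\p}X_\q\mid\q\in\Max S\text{ and }\p=\q\cap R\,\},
\]
and $\Max S$ may be replaced by $\Spec S$.
\end{cor}

\begin{proof}
Let $\q$ be in $\Spec S$ and set $\p=\q\cap R$. The module $T(\p')$ is
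$\p'$-torsion, so $T(\p')_\p=0$ unless $\p'\subseteq\p$.
Theorem~\ref{thm:global}, applied over $R_\p$, therefore gives
\[
\Gfd_{R_\p}X_\q=\sup\{\,\sup(T(\p')\Lt_RX)_\q\mid\p'\in\Spec R\,\}.
\]
Take the supremum over $\q$ and apply Theorem~\ref{thm:global} over $R$.
\end{proof}

\section{Local homomorphisms}

Consider the following condition on a local ring $R$, in which $k(\p)$ is
the residue field of $R_\p$.
\begin{equation*}\tag{G}
\text{For each $\p\in\Spec R$, at least one of $R_\p$ and
$k(\p)\otimes_R\Rhat$ is Gorenstein.}
\end{equation*}
It holds if $R$ has Gorenstein formal fibers, in particular if $R$ is
excellent or has a dualizing complex. It also holds if $R$ is Gorenstein
on the punctured spectrum. We can now state our main result.

\begin{thm}\label{thm:main}
Let $(R,\m,k)$ be a local ring, and let $N$ in $\D_+(R)$ be finite over a
local homomorphism or derived complete.
\begin{enumerate}
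\item[(a)] One has $\sup(T_R\Lt_RN)=\Gfd_{\Rhat}\Nhat\le\Gfd_RN$.
\item[(b)] If $\sup(T_R\Lt_RN)$ is finite, then it equals
\[
\sup(E\Lt_RN)=\depth R-\depth_RN .
\]
\item[(c)] If $R$ satisfies {\rm(G)}, or if $\Gfd_RN$ is finite, then
\[
\Gfd_RN=\sup(T_R\Lt_RN).
\]
\end{enumerate}
\end{thm}

\begin{rmk}\label{rmk:main}
Let $N$ be finite over a local homomorphism $\varphi$. If $\Gfd_RN$ is
finite, then the theorem returns \cite[thm.~(4.1) and cor.~(4.8)]{CI};
those results are not used in its proof.

Iyengar and Sather-Wagstaff \cite{ISW} define an invariant
$\Gdim_\varphi N$. By \cite[3.4.1 and thm.~8.2]{ISW} it is finite if and
only if $\Gfd_{\Rhat}\Nhat$ is finite. Part (a) thus says that, over every
local ring, $\Gdim_\varphi N$ is finite exactly when
$\Tor^R_{\gg0}(T_R,N)=0$. Part (c) shows that $\Gdim_\varphi N$ and
$\Gfd_RN$ are simultaneously finite when $R$ satisfies (G). In
\cite[thm.~8.2]{ISW} this is proved for rings with a dualizing complex,
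and Theorem~\ref{thm:fibers} shows that it fails in general.
\end{rmk}

In view of Theorem~\ref{thm:global}, the task is to pass from $\m$ to the
other prime ideals. The next two lemmas do so for a complete local ring
$R$. Such a ring has a dualizing complex $D$, which we take with
$D_i=\bigoplus_{\dim R/\p=i}E(R/\p)$; see \cite[ch.~V]{Har}. By
\eqref{eq:htpy} there are homotopy equivalences
\[
\Cech(\p)\otimes_RD\;\sim\;\Sigma^{r}E(R/\p),\qquad
\text{where }r=\dim R/\p .
\]
Nakayama's lemma is used in a similar way for flat dimension in
\cite{FI,CIM}. Syzygies of $D$ appear in Kimura's work \cite{Kim}, and
Hua, Li, and Zhang \cite{HLZ1} also reach the modules $E(R/\p)$ by
localizing $D$.

\begin{lem}\label{lem:nak}
Let $R$ be complete and $N$ be as in Theorem~\ref{thm:main}. For every
finite $R$--module $M$ and every prime ideal $\p$ one has
\[
\sup\bigl(\Hom_R(M,E(R/\p))\Lt_RN\bigr)\le
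\sup\bigl(\Hom_R(M,E)\Lt_RN\bigr).
\]
\end{lem}

\begin{proof}
Set $r=\dim R/\p$, $L=\Hom_R(M,D)$, and $Y=L\Lt_RN$; note that $\HH(L)$ is
finite. As $M$ is finite and $\Cech(\p)$ is a bounded complex of flat
modules, one has
\[
\Cech(\p)\otimes_RL\cong\Hom_R(M,\Cech(\p)\otimes_RD)
\simeq\Sigma^r\Hom_R(M,E(R/\p)).
\]
The same holds for $\m$, with $0$ in place of $r$. The assertion is
therefore equivalent to
\[
\sup(\Cech(\p)\otimes_RY)\le\sup(\Cech(\m)\otimes_RY)+r .
\]
Let $\bx=x_1,\dots,x_n$ generate $\p$, and choose $\by=y_1,\dots,y_r$ in
$\m$ such that $(\bx,\by)$ is $\m$-primary. Then
\begin{align*}
\sup(\Cech(\p)\otimes_RY)&\le\sup(\Cech(\bx)\otimes_RY)\\
&=\sup(K(\bx)\otimes_RY)-n\\
&\le\sup(K(\bx,\by)\otimes_RY)-n\\
&=\sup(\Cech(\m)\otimes_RY)+r .
\end{align*}
The first inequality holds because localization is exact, the equalities
are \eqref{eq:koszul}, and the second inequality is \ref{pg:hat}(b),
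applied $r$ times.
\end{proof}

\begin{lem}\label{lem:dual}
Let $R$ be complete and $P$ be the minimal free resolution of $D$. For
every $n$ one has $Z^n(R)\cong\Hom_R(\CC_n(P),E)$. For each prime ideal
$\p$, with $r=\dim R/\p$, the module $Z^{n-r}(\p)$ is a direct summand of
$\Hom_R(\CC_n(P),E(R/\p))$.
\end{lem}

\begin{proof}
The complex $P$ is degreewise finite and bounded on the right, $D$ is
bounded, and $\Hom_R(P,D)\simeq R$. Hence
\[
\Sigma^r\Hom_R(P,E(R/\p))\simeq\Hom_R(P,\Cech(\p)\otimes_RD)
\cong\Cech(\p)\otimes_R\Hom_R(P,D)\simeq\Cech(\p).
\]
Thus $\Hom_R(P,E(R/\p))$ is an injective resolution of
$\Sigma^{-r}\Cech(\p)$ over $R_\p$, bounded on the left. It therefore
contains the minimal one, $\Sigma^{-r}J(\p)$, as a direct summand. For
$\p=\m$ it is itself minimal, because $P$ is. Now compare cycles in
cohomological degree $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
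$1^\circ$ Assume first that $R$ is complete. We claim that
$\Gfd_RN=\sup(T_R\Lt_RN)$ and that (b) holds.

Theorem~\ref{thm:global} gives $\sup(T_R\Lt_RN)\le\Gfd_RN$. Let $g$ be an
integer with $\sup(T_R\Lt_RN)\le g$, let $\p$ be a prime ideal, and set
$r=\dim R/\p$. Lemma~\ref{lem:nak} with $M=R$ yields
\begin{equation*}\tag{$\dagger$}
\sup(E(R/\p)\Lt_RN)\le\sup(E\Lt_RN)\le g .
\end{equation*}
For $n>\dim R$, Lemma~\ref{lem:dual} and Lemma~\ref{lem:nak} with
$M=\CC_n(P)$ yield
\[
\sup(Z^{n-r}(\p)\Lt_RN)\le\sup(Z^n(R)\Lt_RN)\le g .
\]
Proposition~\ref{prp:test} now shows that $\Gfd_RN\le g$, which proves the
first claim. If $\Gfd_RN$ is finite, then $(\dagger)$ and \ref{pg:gfd}(a)
give $\Gfd_RN=\sup(E\Lt_RN)$, and (b) follows from \ref{pg:gfd}(c).

$2^\circ$ Let $R$ be any local ring. For an $\m$-torsion module $W$ one
has
\[
W\Lt_R\Nhat\simeq(W\otimes_R\Rhat)\Lt_{\Rhat}\Nhat\simeq
W\Lt_{\Rhat}\Nhat .
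\]
By \ref{pg:hat}(a) and \ref{pg:T} it follows that
\[
\sup(T_R\Lt_RN)=\sup(T_{\Rhat}\Lt_{\Rhat}\Nhat)\quad\text{and}\quad
\sup(E\Lt_RN)=\sup(E\Lt_{\Rhat}\Nhat).
\]
Moreover, $\depth R=\depth\Rhat$, and $\depth_RN=\depth_{\Rhat}\Nhat$ by
\eqref{eq:koszul} and \ref{pg:hat}(a). Step $1^\circ$, applied to $\Nhat$,
now gives (b) and the equality in (a). The inequality in (a) is part of
Theorem~\ref{thm:global}.

$3^\circ$ Theorem~\ref{thm:global} and \ref{pg:hat}(a) show that
$\Gfd_RN=\Gfd_R\Nhat$. To prove (c) it thus suffices to establish
\begin{equation*}\tag{$\ddagger$}
\Gfd_R\Nhat\le\Gfd_{\Rhat}\Nhat .
\end{equation*}
Suppose that $\Gfd_RN$ is finite. By (a) both sides of $(\ddagger)$ are
finite, so they can be computed by \ref{pg:gfd}(b). If $U$ has finite flat
dimension over $R$, then $U\otimes_R\Rhat$ has finite flat dimension over
$\Rhat$, and $U\Lt_R\Nhat\simeq(U\otimes_R\Rhat)\Lt_{\Rhat}\Nhat$. This
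proves $(\ddagger)$.

Suppose instead that $R$ satisfies (G). It is enough to show that an
F--totally acyclic $\Rhat$--complex $F$ is F--totally acyclic over $R$. It
is an acyclic complex of flat $R$--modules, so we must check that
\[
E(R/\p)\otimes_RF\cong(E(R/\p)\otimes_R\Rhat)\otimes_{\Rhat}F
\]
is acyclic for each $\p$. If $R_\p$ is Gorenstein, then $E(R/\p)$ has
finite flat dimension and Lemma~\ref{lem:tac}(a) applies. Otherwise the
fiber $k(\p)\otimes_R\Rhat$ is Gorenstein of finite Krull dimension. By
Foxby \cite[thm.~1]{Fox}, its self-injective dimension equals the
injective dimension of $E(R/\p)\otimes_R\Rhat$ over $\Rhat$. Hence
Lemma~\ref{lem:tac}(b) applies over $\Rhat$.
\end{proof}

Combining Theorem~\ref{thm:main}(c) with Corollary~\ref{cor:loc}, one
obtains a statement for homomorphisms that need not be local.

\begin{cor}
Let $R$ be a ring whose localizations at prime ideals satisfy {\rm(G)},
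for instance an excellent ring. If $R\to S$ is a homomorphism and $N$ is
an $S$--complex with $\HH(N)$ finite over $S$, then
\[
\Gfd_RN=\sup\{\,\sup(T(\p)\Lt_{R_\p}N_\q)\mid\q\in\Max S\text{ and }
\p=\q\cap R\,\}. \qed
\]
\end{cor}

\section{Examples}

Say that a module $W$ over a local ring $R$ \emph{detects finite
Gorenstein flat dimension} if, for every module $N$ that is finite over a
local homomorphism,
\[
\Gfd_RN<\infty\iff\Tor^R_{\gg0}(W,N)=0 .
\]
Under condition (G) the $\m$-torsion module $T_R$ has this property. We
show that in general no artinian module has it, and that without (G) it
may happen that no $\m$-torsion module has it. All examples are built from
the rings of Jorgensen and \c Sega \cite{JS}.

\begin{pg}\label{pg:JS}\textbf{A family of matrices.}
Let $\kappa$ be a field of characteristic $0$ and $\alpha\in\kappa$ be
non-zero. Let $Q$ be the quotient of $\kappa[v,x,y,z]$ by all cubic
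monomials and the quadrics
\[
v^2,\quad z^2,\quad xy,\quad vx+\alpha xz,\quad vy+yz,\quad vx+y^2,\quad
vy-x^2 .
\]
It has the basis $1,v,x,y,z,vx,vy,vz$, so $Q^2$ has dimension $16$. For
$t\in\kappa$ set
\[
\delta(t)=\begin{pmatrix}v&tx\\y&z\end{pmatrix}.
\]
The relations give $\delta(\alpha t)\delta(t)=0$. As $\kappa$-linear
endomorphisms of $Q^2$, this matrix and its transpose satisfy
\begin{equation}\label{eq:rank}
\rank\delta(t)=\begin{cases}8&\text{if }\alpha t\ne1\\7&\text{if }\alpha t=1\end{cases}
\qquad\text{and}\qquad
\rank\delta(t)\tr=\begin{cases}8&\text{if }t\ne1\\7&\text{if }t=1.\end{cases}
\end{equation}
Indeed, both images have dimension $2$ in degree one. Multiplying the
columns by the variables, one finds that in degree two the image of
$\delta(t)$ is spanned by
\[
(vx,0),\ (0,vy),\ (vz,0),\ (0,vz),\ (vy,-vx),\ (t\,vy,-\alpha^{-1}vx),
\]
and the image of $\delta(t)\tr$ is spanned by
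\[
(vy,0),\ (0,vx),\ (vz,0),\ (0,vz),\ (vx,vy),\ (vx,t\,vy).
\]
\end{pg}

The module $L$ in the next proof is of the type found in \cite{JS}. What
we add is its comparison with the generic member of the family.

\begin{prp}\label{prp:artinian}
Let $Q$ be the ring in {\rm\ref{pg:JS}} with $\kappa=\QQ$ and $\alpha=2$.
No artinian $Q$--module detects finite Gorenstein flat dimension.
\end{prp}

\begin{proof}
Set $L=\Coker\delta(1/4)$. By \eqref{eq:rank}, the matrices
$\delta(2^{-i-1})$ for $i\ge1$ are the differentials in a free resolution
of $L$, and $\Ext_Q^{>0}(L,Q)=0$. Moreover,
$\Ker\delta(1/4)\tr=\Img\delta(1/2)\tr$. Hence every map $L\to Q$ vanishes
on $\Ker\delta(1/2)/\Img\delta(1/4)$, which has dimension $9-8=1$. Thus
$L$ is not totally reflexive. As $\Tor^Q_{>0}(E,L)=0$ by Matlis duality,
\ref{pg:gfd}(a) forces $\Gfd_QL=\infty$.

Let $\tau$ be an indeterminate and set $S=\QQ(\tau)\otimes_\QQ Q$. By
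\eqref{eq:rank} over $\QQ(\tau)$, the matrices $\delta(2^{-i}\tau)$ for
$i\in\ZZ$ form an acyclic complex $F$ of finite free $S$--modules with
$\Hom_S(F,S)$ acyclic. The complex $E\otimes_QF$ is the $\QQ(\tau)$-linear
dual of $\Hom_S(F,S)$, so $F$ is F--totally acyclic over $Q$. Therefore
the finite $S$--module $N=\Coker\delta(\tau)$ is Gorenstein flat over $Q$.

Let $W$ be an artinian $Q$--module, so $\dim_\QQ W$ is finite, and suppose
that $\Tor_j^Q(W,N)=0$ for some $j\ge1$. This means that, for
$t=2^{-j}\tau$, the ranks of $\delta(t)$ and $\delta(2t)$ on
$\QQ(\tau)\otimes_\QQ W^2$ add up to $\dim_\QQ W^2$. The rank of a matrix
over $\QQ[\tau]$ is preserved by all but finitely many specializations of
$\tau$. Consequently,
\[
W^2\xrightarrow{\ \delta(t)\ }W^2\xrightarrow{\ \delta(2t)\ }W^2
\]
is exact for all but finitely many $t\in\QQ$, and so
$\Tor^Q_{\gg0}(W,L)=0$. Thus $W$ gives the wrong answer for $N$ or for
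$L$.
\end{proof}

Avramov and Foxby \cite{AF97} ask: if $A\to B$ is a module-finite
homomorphism and $G$ is a finite $B$--module, does finiteness of
$\Gdim_AB$ and $\Gdim_BG$ imply that of $\Gdim_AG$? The answer is negative
even when $B$ is free over $A$.

The construction starts from a periodic acyclic complex of finite free
modules whose dual is not acyclic. Such complexes were found by Hughes,
Jorgensen, and \c Sega \cite[2.4]{HJS}, as recalled in \cite{Lyl}; we use
one that can be read off from \ref{pg:JS}. The new step is to tensor the
complex with its dual.

\begin{thm}\label{thm:trans}
There exist a finite-dimensional local $\QQ$--algebra $A$ with residue
field $\QQ$ and a totally reflexive module $G$ over $B=A\otimes_\QQ A$
with the following property. When $B$ is viewed as an $A$--algebra through
the first factor, and $\omega=\Hom_\QQ(A,\QQ)$, one has
\[
\Tor_i^A(\omega,G)\ne0\qquad\text{for all }i\ge1 .
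\]
In particular, $\Gdim_AB=0=\Gdim_BG$, while $\Gdim_AG=\infty$.
\end{thm}

\begin{proof}
For a square-zero endomorphism $e$ of a vector space, write
$\HH(e)=\Ker e/\Img e$.

$1^\circ$ Let $Q$ be the ring in \ref{pg:JS} with $\kappa=\QQ$ and
$\alpha=1$, and set $\delta=\delta(2)$. Then $\delta^2=0$, and both
$\delta$ and $\delta\tr$ have rank $8$ on $Q^2$. Let $V$ be the vector
space with basis $a_1,a_2,b_1,b_2$. Set
\[
va_1=b_1,\qquad xa_1=b_2,\qquad ya_2=b_1,\qquad za_2=b_2,
\]
and let all other products of a variable and a basis vector be zero. Every
quadratic monomial acts as zero, so $V$ is a $Q$--module. On $V^2$ both
$\delta$ and $\delta\tr$ annihilate the vectors with entries in the span
of $b_1,b_2$, and on the remaining basis vectors they act as follows.
\[
\begin{array}{c|cccc}
&(a_1,0)&(a_2,0)&(0,a_1)&(0,a_2)\\\hline
\delta&(b_1,0)&(0,b_1)&(2b_2,0)&(0,b_2)\\
\delta\tr&(b_1,2b_2)&0&0&(b_1,b_2)
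\end{array}
\]
Their ranks on $V^2$ are thus $4$ and $2$. Let $A$ be the trivial
extension $Q\ltimes V$. The space $A^2=Q^2\oplus V^2$ has dimension $24$,
and on it $\delta$ and $\delta\tr$ have ranks $12$ and $10$. Hence
\[
\HH(\delta|_{A^2})=0\qquad\text{and}\qquad
\dim_\QQ\HH(\delta\tr|_{A^2})=4 .
\]

$2^\circ$ Given square-zero endomorphisms $e$ and $e'$ of vector spaces
$U$ and $U'$, let $Y(e,e')$ be the complex with $U\otimes_\QQ U'$ in each
degree and differential $e\otimes1+(-1)^i\,1\otimes e'$ in degree $i$. For
every $i$ one has
\begin{equation*}\tag{$*$}
\HH_i(Y(e,e'))\cong\HH(e)\otimes_\QQ\HH(e').
\end{equation*}
Indeed, $(U,e)$ is the direct sum of $(\HH(e),0)$ and a part that carries
an endomorphism $h$ with $eh+he=1$; similarly for $(U',e')$, with an
endomorphism $h'$. The summands of $Y(e,e')$ that involve one of these
parts are contracted by $h\otimes1$, or by the map that is
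$(-1)^{i+1}\,1\otimes h'$ in degree $i$. The remaining summand has zero
differential.

$3^\circ$ Set $Y=Y(\delta|_{A^2},\delta\tr|_{A^2})$. This is a complex of
free $B$--modules of rank $4$. Up to a shift, $\Hom_B(Y,B)$ is isomorphic
to $Y(\delta\tr|_{A^2},\delta|_{A^2})$. By $(*)$ and $1^\circ$ both
complexes are acyclic, so $G=\CC_0(Y)$ is a totally reflexive $B$--module.

As $B$ is free over $A$, the complex $Y_{\geqslant0}$ is a free resolution
of $G$ over $A$. One has
\[
\omega\otimes_AY\cong Y(\delta|_{\omega^2},\delta\tr|_{A^2}),
\]
and $\delta|_{\omega^2}$ is the $\QQ$-linear dual of $\delta\tr|_{A^2}$.
By $(*)$ the space $\Tor_i^A(\omega,G)$ has dimension $4\cdot4=16$ for
every $i\ge1$. Since $\omega$ is the injective hull of the residue field
of $A$, it follows from \ref{pg:gfd}(a) that $\Gdim_AG=\infty$.
\end{proof}

The question is also posed for compositions of local homomorphisms, and
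the same example settles that form. The maps $A\to B$ and
$B\to B\ltimes G$ have finite G--dimension, but their composite does not.

Finally, we realize $A\to B$, up to an extension of scalars, as the map
from a localization of a ring to a localization of its completion.
One-dimensional Cohen--Macaulay rings are used for a different purpose by
Hua, Li, and Zhang \cite{HLZ2}, who construct one over which Gorenstein
injective modules are not closed under sums.

\begin{thm}\label{thm:fibers}
There exist a one-dimensional Cohen--Macaulay local ring $(R,\m,k)$ and a
finite $\Rhat$--module $N$ with
\[
\sup(T_R\Lt_RN)=\Gfd_{\Rhat}N=0\qquad\text{and}\qquad\Gfd_RN=\infty .
\]
Moreover, no $\m$-torsion $R$--module detects finite Gorenstein flat
dimension.
\end{thm}

\begin{proof}
Let $A$, $B$, $G$, and $\omega$ be as in Theorem~\ref{thm:trans}. By Lech
\cite[thm.~1]{Lec}, a complete local ring that contains a field and has
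positive depth is the completion of a noetherian local domain. Choose such
a domain $O$ with $\widehat O=A[[t]]$. Non-zero integers are units in
$\widehat O$, hence in $O$, so $O$ contains $\QQ$. Set
\[
R=A\otimes_\QQ O .
\]
This ring is local, and it is finite and free over the one-dimensional
domain $O$. Thus it is Cohen--Macaulay of dimension one, and
$\Rhat=A\otimes_\QQ A[[t]]=B[[t]]$.

The module $N=G[[t]]\cong\Rhat\otimes_BG$ is totally reflexive over
$\Rhat$, by flat base change. It is finite over the local homomorphism
$R\to\Rhat$, so Theorem~\ref{thm:main}(a) gives
$\sup(T_R\Lt_RN)=\Gfd_{\Rhat}N=0$.

Let $s\in O$ be non-zero. It is a non-zerodivisor in $A[[t]]$, so $s=f+u$
with $f\in\QQ[[t]]$ non-zero and $u$ nilpotent. Hence $s$ divides a power
of $f$, and it acts injectively on $H[[t]]$ for every $B$--module $H$.

Let $\Omega$ be the field of fractions of $O$. The module
$\omega\otimes_\QQ\Omega$ is injective over the localization
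$A\otimes_\QQ\Omega$ of $R$, and therefore over $R$. As $R$ is flat over
$A$ and $\omega\otimes_AR\cong\omega\otimes_\QQ O$, there are isomorphisms
\[
\Tor_i^R(\omega\otimes_\QQ\Omega,N)\cong
\Omega\otimes_O\Tor_i^A(\omega,N)\cong
\Omega\otimes_O\bigl(\Tor_i^A(\omega,G)[[t]]\bigr).
\]
By Theorem~\ref{thm:trans} and the preceding paragraph, these modules are
non-zero for all $i\ge1$. Thus $\Gfd_RN=\infty$ by \ref{pg:gfd}(a).

For the last assertion, choose a non-zero non-unit $s$ in $O$ and consider
the exact sequence
\[
0\to N\xrightarrow{\ s\ }N\to N'\to0 .
\]
The module $N'$ is finite over $\Rhat$, and $N'_\p=0$ for $\p\ne\m$.
Theorem~\ref{thm:global} and the sequence therefore give
$\Gfd_RN'=\sup(T_R\Lt_RN')\le1$. Let $W$ be an $\m$-torsion module. Each
element of $\Tor_i^R(W,N)$ is annihilated by a power of $s$, so
$\Tor_i^R(W,N)\ne0$ implies $\Tor_{i+1}^R(W,N')\ne0$. If $W$ detected
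finite Gorenstein flat dimension, one would have $\Tor^R_{\gg0}(W,N')=0$.
This would give $\Tor^R_{\gg0}(W,N)=0$, and hence $\Gfd_RN<\infty$, a
contradiction.
\end{proof}

\end{document}
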